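# Exact Stability Threshold of Coupled Kerr Oscillators: Implications for the Onset of Chaos

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$ damped, coherently pumped Kerr oscillators with cross-Kerr coupling. For three oscillators, Chmielewski, Grygiel and Bartkiewicz found numerically that regular motion gives way to chaos as damping is reduced. Here the threshold of global stability is determined exactly, for every $N$ and every coupling topology. All trajectories converge to a single steady state, whatever the pump frequencies, if and only if an explicit symmetric matrix has norm at most $8/(3\sqrt3)$. The same constant is sharp for chaos: every larger norm is attained by a chaotic three-oscillator coupler, in both the triangular and the sandwich arrangement. Two equally damped and equally pumped oscillators need a strictly larger norm. For couplers made of identical Kerr media, we prove that suitable pump frequencies produce chaos throughout an explicit interval of positive damping rates. No numerical integration is used.

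**Key words:** Kerr oscillators, global stability, critical damping, Lyapunov function, Shilnikov chaos

## 1. Introduction

A pumped Kerr oscillator is one of the simplest optical systems with more than one stable state. Coupling several such oscillators through their intensities adds self-oscillation and chaos. A basic design question is how much damping excludes all of this behavior.

Śliwa and Grygiel [1] studied two coupled oscillators. Chmielewski, Grygiel and Bartkiewicz [2] extended the model to three, arranged as a triangle or as a chain (a "sandwich"). They found coexisting attractors at damping $\gamma=0.5$. They also computed Lyapunov spectra along a scan of one pump frequency. For the triangle, the exponents were negative at $\gamma=0.005$ and $0.001$, came close to zero at $\gamma=0.0002$, and became positive at $\gamma=0$. Such scans sample one line of pump frequencies, so they do not determine the critical damping of a device.

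For one oscillator, the bistability threshold is classical [3]. For two fields coupled by self- and cross-phase modulation, steady states, symmetry-breaking thresholds and linear stability have been treated analytically [4–6]. Shilnikov bifurcations of that model have been located by numerical continuation [7]. For parametric pumping, which gives different equations, there is a Melnikov analysis of two weakly damped resonators [8], and there are recent studies of chaos on a chip [9] and of cross-Kerr networks [10]. We know of no earlier exact criterion for global convergence in the network considered here, and no earlier proof that it is chaotic.

This paper contributes:

1. a necessary and sufficient condition for global stability at all pump frequencies (Theorem 1);
2. a proof that three oscillators can be chaotic as soon as this condition fails (Theorem 2);
3. an explicit interval of damping rates with chaos, which applies to all three couplers of [2] (Theorem 3);
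4. a proof that two oscillators cannot be chaotic near the threshold (Theorem 4).

The first result uses storage functions in the sense of Willems [11]. Its new ingredient is a storage function with the optimal constant. The chaos results use the triple-zero bifurcation of Arneodo, Coullet, Spiegel and Tresser [12], in the rigorous form due to Ibáñez, Rodríguez and Barrientos [13, 14]. That route has been applied before to diffusively coupled systems [15, 16].

## 2. Model and Its Steady States

For $N$ oscillators, the equations of [2] read

$$
\dot a_j=-i\omega_ja_j-i\sum_{k=1}^N\epsilon_{jk}|a_k|^2a_j+F_je^{-i\Omega_{jp}t}-\gamma_ja_j. \tag{1}
$$

Here $F_j,\gamma_j>0$, and $E=(\epsilon_{jk})$ is real and symmetric, with the self-Kerr coefficients on its diagonal. For $N=3$, a *triangle* has all three couplings nonzero. A *sandwich* has $\epsilon_{13}=0$ and $\epsilon_{12}\epsilon_{23}\ne0$.

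Define

$$
K_{jk}=\frac{\epsilon_{jk}F_jF_k}{(\gamma_j\gamma_k)^{3/2}},\qquad \kappa=\|K\|,\qquad g=\frac{3\sqrt3}{8},\qquad \kappa_c=\frac1g\approx1.5396, \tag{2}
$$

where $\|\cdot\|$ is the spectral norm. Put

$$
a_j=\frac{F_j}{\gamma_j}b_je^{-i\Omega_{jp}t},\quad I_j=|b_j|^2,\quad \Delta_j=\frac{\omega_j-\Omega_{jp}}{\gamma_j},\quad W=\operatorname{diag}(F_j\gamma_j^{-1/2}).
$$

Then (1) becomes autonomous:

$$
\dot b_j=\gamma_j\,[1-(1+ix_j)b_j],\qquad x=\Delta+W^{-1}KW\,I. \tag{3}
$$

This substitution preserves Lyapunov exponents. The equilibria of (3), which we call steady states, are the circular orbits observed in [2].

Let $L(\xi)=1/(1+\xi^2)$, applied componentwise to vectors. The range of $L'$ is $[-g,g]$. The steady states are $b_j=1/(1+i\xi_j)$, where

$$
\Delta=\xi-W^{-1}KW\,L(\xi). \tag{4}
$$

The right side is a bounded perturbation of the identity. It therefore has Brouwer degree one, and a steady state always exists.

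Since $\frac{d}{dt}|b_j|\le\gamma_j(1-|b_j|)$, each condition $|b_j|<1$ is preserved forward in time. The system also has a compact global attractor inside the polydisc $|b_j|\le1$. This attractor is the union of the solutions that are bounded for all $t\in\mathbb R$.

We call (3) *chaotic* if it has a suspended Smale horseshoe. This implies positive topological entropy, infinitely many periodic orbits, and a positive Lyapunov exponent on the horseshoe. Horseshoes persist under perturbation, so the chaotic parameters form an open set.

## 3. Attractor Structure and the Exact Damping Threshold

**Theorem 1.** *Fix $N$, $E$, and all $F_j$ and $\gamma_j$.*

*(a) If $\kappa\le\kappa_c$, then for every choice of pump frequencies, (3) has a globally asymptotically stable steady state.*

*(b) If $\kappa>\kappa_c$, then (3) has at least three steady states for a nonempty open set of pump frequencies.*

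For a common damping rate $\gamma$ and pump amplitude $F$, the condition $\kappa\le\kappa_c$ reads

$$
\boxed{\ \gamma\ \ge\ \gamma_c=\frac{\sqrt3}{2}\,\big(F^2\|E\|\big)^{1/3}.\ } \tag{5}
$$

### 3.1. Response of one oscillator

A static change of detuning changes the intensity by at most $g$ times as much. The following lemma shows that the same bound holds in mean square for time-dependent detunings of any size.

**Lemma 1.** *Let $\xi\in\mathbb R$, $c=1/(1+i\xi)$ and $J=|c|^2$. There is a continuous function $S_\xi$ on the closed unit disc with the following property. For every continuous real $x(t)$ and every solution of $\dot b=1-(1+ix(t))b$ in the open disc,*

$$
\frac{d}{dt}S_\xi(b)\le g^2(x-\xi)^2-(|b|^2-J)^2-\tfrac15|b-c|^4. \tag{6}
$$

*The inequality also holds for the constant solution $b\equiv1$, $x\equiv0$.*

*Proof.* By complex conjugation we may assume $\xi\ge0$. Write

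$$
b=p+iq,\quad I=|b|^2,\quad u=x-\xi,\quad y=I-J,\quad m=|b-c|^2,\quad w=\operatorname{Im}(\bar bc).
$$

Direct calculation gives

$$
\dot I=2(p-I),\qquad \dot m=-2m+2uw,\qquad 4w^2=2m(I+J)-m^2-y^2. \tag{7}
$$

Since $g^2=27/64$, we have $\frac32uw\le g^2u^2+\frac43w^2$. Hence

$$
\tfrac34\dot m\le g^2u^2-y^2-D(m), \tag{8}
$$

where

$$
D(m)=\tfrac32m-\tfrac43w^2-y^2=\tfrac13m^2+\big[\tfrac32-\tfrac23(I+J)\big]m-\tfrac23y^2 .
$$

For fixed $I\le1$, this quadratic satisfies $D'(m)\ge\frac16$ for $m\ge0$.

We compare $b$ with the static response of the same intensity. Set $\hat b=I-i\sqrt{I(1-I)}$ and $\hat m=|\hat b-c|^2$. For $I>0$ we have $\hat b=1/(1+i\hat x)$ with $\hat x\ge0$, and at the point $\hat b$,

$$
\hat m=IJ(\hat x-\xi)^2,\qquad w^2=\hat mIJ,\qquad y^2=\hat mIJ(\hat x+\xi)^2 .
$$

Therefore

$$
\begin{aligned}
D(\hat m)&=\hat mIJ\big[\tfrac32(1+\hat x^2)(1+\xi^2)-\tfrac43-(\hat x+\xi)^2\big]\\
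&=\hat mIJ\big[\tfrac12(\hat x-\xi)^2+\tfrac16(1-3\hat x\xi)^2\big]\ \ge\ \tfrac12\hat m^2 .
\end{aligned} \tag{9}
$$

The final bound extends to $I=0$ by continuity.

Now let $I<1$ and $\tau=\sqrt{I/(1-I)}$. The Cauchy–Schwarz inequality gives $\sqrt I\,p-\sqrt{1-I}\,q\le\sqrt I$. Equivalently, $-q\le\tau(1-p)$, with equality at $\hat b$. Since $m=I+J-2J(p-\xi q)$, it follows that

$$
m-\hat m\ge-2J(1-\xi\tau)(p-I)=-J(1-\xi\tau)\dot I. \tag{10}
$$

Both $\hat m$ and $\tau$ depend only on $I$, so we can define $\Phi$ by

$$
\Phi(0)=0,\qquad \Phi'(I)=J(1-\xi\tau)\,D'(\hat m).
$$

The singularity of $\tau$ at $I=1$ is integrable, so $\Phi$ is continuous on $[0,1]$. Expanding $D$ about $\hat m$ and using (9) and (10),

$$
\begin{aligned}
D(m)&=D(\hat m)+D'(\hat m)(m-\hat m)+\tfrac13(m-\hat m)^2\\
&\ge\tfrac12\hat m^2+\tfrac13(m-\hat m)^2-\dot\Phi\ \ge\ \tfrac15m^2-\dot\Phi .
\end{aligned}
$$

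Together with (8), this proves (6) for $S_\xi=\frac34m-\Phi(I)$. For $b\equiv1$ we have $\dot m=0$ and $m=\hat m$, so (8) and (9) give (6) directly. ∎

### 3.2. Proof of Theorem 1

(a) Take a steady state $c_j=1/(1+i\xi_j)$ and any solution $b(t)$ on the global attractor.

Suppose $|b_j(t_0)|=1$. Forward invariance of the open disc forces $|b_j|=1$ for all $t\le t_0$. The formula for $\dot I$ then gives $b_j=1$, and hence $x_j=0$, for $t\le t_0$. By analyticity this holds for all $t$. Thus Lemma 1 applies to every component, with time $\gamma_jt$.

Put $V=\sum_jW_{jj}^2\gamma_j^{-1}S_{\xi_j}(b_j)$, $u=x-\xi$ and $y=I-L(\xi)$. Equations (3) and (4) give $Wu=KWy$. Hence

$$
\dot V\le(g^2\kappa^2-1)|Wy|^2-\tfrac15\sum_jW_{jj}^2|b_j-c_j|^4\le-\tfrac15\sum_jW_{jj}^2|b_j-c_j|^4 .
$$

As $V$ is bounded, $|b-c|^4$ is integrable over $\mathbb R$. As $\dot b$ is bounded, $b(t)\to c$ for $t\to\pm\infty$. So the nonincreasing function $V$ has equal limits at both ends. It is therefore constant, and $b\equiv c$. The global attractor is the single point $c$, which is thus globally asymptotically stable.

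(b) The Jacobian determinant of (4) is $P(L'(\xi))$, where $P(l)=\det(\mathbb 1-K\operatorname{diag}l)$. This polynomial is affine in each $l_j$, hence harmonic, and $P(0)=1$.

The matrix $K$ has an eigenvalue $\lambda$ with $|\lambda|>1/g$. So $P$ vanishes at $\lambda^{-1}(1,\dots,1)$, an interior point of $[-g,g]^N$. By the minimum principle, $P$ is negative somewhere in this cube.

By Sard's theorem, some regular value $\Delta$ of (4) then has a preimage with negative Jacobian. The degree is one, so it has at least two further preimages. All three persist for nearby $\Delta$. ∎

## 4. Triple Instability and Transition to Chaos

From now on the coupler is *uniform*, meaning $\gamma_j=\gamma$ and $F_j=F$, as in the computations of [2]. We measure time in units of $1/\gamma$. Then $x=\Delta+KI$ with $K=F^2E/\gamma^3$.

### 4.1. An algebraic criterion

Linearize at a steady state by writing $b_j=c_j(1+\alpha_j+i\beta_j)$. With $\Xi=\operatorname{diag}\xi$,

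$$
\dot\alpha=-\alpha+\Xi\beta,\qquad \dot\beta=-\beta-[\Xi+2K\operatorname{diag}L(\xi)]\alpha .
$$

The characteristic polynomial is $\chi(\lambda^2+2\lambda)$, where

$$
\chi(\sigma)=\det(\sigma+M),\qquad M=\operatorname{diag}(n_j)+K\operatorname{diag}(\rho_j),\qquad n_j=1+\xi_j^2,\quad\rho_j=\frac{2\xi_j}{n_j}. \tag{11}
$$

The eigenvalues thus come in pairs $\lambda,\,-2-\lambda$, as is usual for uniformly damped Hamiltonian systems [17]. The kernel of the linearization is given by $M\beta=0$, $\alpha=\Xi\beta$.

When all $\xi_j\neq0$, we can write $M=B\operatorname{diag}(\rho_j)$ with the symmetric matrix

$$
B=K+\operatorname{diag}h(\xi_j),\qquad h(\xi)=\frac{(1+\xi^2)^2}{2\xi},\qquad h'(\xi)=\frac{(1+\xi^2)(3\xi^2-1)}{2\xi^2}. \tag{12}
$$

We use the following published result.

**Theorem A** (Ibáñez and Rodríguez [13]; see also [14, Theorem A]). *Consider a smooth three-parameter family*

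$$
\dddot X=\mu_1+\mu_2\dot X+\mu_3\ddot X+X^2+R(X,\dot X,\ddot X;\mu), \tag{13}
$$

*where $R$ is at least quadratic in $(X,\dot X,\ddot X)$ and has no $X^2$ term. There are arbitrarily small $\mu$ for which (13) has a Shilnikov saddle-focus homoclinic orbit arbitrarily close to the origin.*

Every neighborhood of such an orbit contains horseshoes [18]. As in [15, 16], we apply Theorem A on a center manifold, which can be taken of any prescribed finite smoothness.

**Lemma 2.** *Let $N=3$ and fix $K$. Suppose that $\xi$ has nonzero entries and satisfies:*

* **(T1)** *$M(\xi)$ is nilpotent of rank two;*
* **(T2)** *$\sum_j(3\xi_j^2-1)z_j^3\ne0$, where $z$ spans $\ker M$;*
* **(T3)** *the map from $\xi$ to the three non-leading coefficients of $\chi$ has invertible derivative.*

*Then (3) is chaotic for some $\Delta$ arbitrarily close to the value (4).*

*Proof.* By (T1), the linearization has a $3\times3$ Jordan block at zero, and its other eigenvalues equal $-2$. On the parameter-dependent center manifold, choose a function $X$ such that $(X,\dot X,\ddot X)$ are local coordinates. The first Jordan coordinate will do. The reduced equation is

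$$
\dddot X=f(X,\dot X,\ddot X;\Delta).
$$

Here $f$ and its state derivatives $f_1,f_2,f_3$ vanish at the base point.

In the coordinates $(b,x)$ on state–parameter space, the vector field (3) has invertible derivative in $b$. Its zeros therefore form a three-dimensional manifold $\mathcal E$, parametrized by $\xi$. The tangent space of $\mathcal E$ is the kernel of the derivative of the field with respect to state and parameters. Near the base point, $\mathcal E$ lies in the center manifold.

On $\mathcal E$, let $Q(\lambda)=\lambda^3-f_3\lambda^2-f_2\lambda-f_1$. The pairing of eigenvalues gives

$$
\chi(\lambda^2+2\lambda)=-Q(\lambda)\,Q(-2-\lambda).
$$

Thus (T3) implies that $\xi\mapsto(f_1,f_2,f_3)$ has invertible derivative. Setting $\lambda=0$ also gives $d\det M=-8\,df_1$ on $\mathcal E$ at the base point.

*The quadratic coefficient.* The derivative of (4) is $M\operatorname{diag}(1/n_j)$. So the direction $v_j=n_jz_j$ in $\mathcal E$ has $d\Delta(v)=0$ and $dX(v)\neq0$, and therefore $\partial_vf_1=f_{11}\,dX(v)$.

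The adjugate of $B$ is a nonzero multiple of $\phi\phi^T$, where $\phi_j=\rho_jz_j$. Hence $\partial_v\det M$ is a nonzero multiple of

$$
\sum_j\phi_j^2\,h'(\xi_j)\,v_j=2\sum_j(3\xi_j^2-1)z_j^3 .
$$

By (T2), $f_{11}\ne0$. A $\Delta$-dependent shift and scaling of $X$ now gives the form (13), with $\mu=\mu(\Delta)$.

*The unfolding.* Suppose $d\mu(\delta)=0$ for some $\delta\neq0$. Consider the vector with zero state component and parameter component $\delta$, in the coordinates of (13). It lies in the kernel of the derivative of the field, so it is tangent to $\mathcal E$. It also annihilates $df_1$, $df_2$ and $df_3$, contradicting the invertibility shown above.

So $\Delta\mapsto\mu$ is a local diffeomorphism, and Theorem A applies. The transverse directions contract, so the resulting horseshoes are hyperbolic sets of the full system. ∎

### 4.2. Chaos immediately beyond the threshold

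**Theorem 2.** *For every $\kappa>\kappa_c$ there are a uniform sandwich and a uniform triangle with $\|K\|=\kappa$, each chaotic for a nonempty open set of pump frequencies.*

*Proof.* The function $h$ increases from $\kappa_c$ to infinity on $[1/\sqrt3,\infty)$. Choose $\zeta_0>1/\sqrt3$ with $h(\zeta_0)=\kappa$. For $\zeta$ near $\zeta_0$ and small $\nu>0$, set

$$
\xi=\zeta(-1,1,-1),\qquad \Sigma=\operatorname{diag}(-1,1,-1),\qquad K=-h(\zeta)\Sigma+\nu\begin{pmatrix}\sqrt2&1&0\\1&0&1\\0&1&-\sqrt2\end{pmatrix}.
$$

By (12), $M=\tilde\nu M_0$, where

$$
\tilde\nu=\frac{2\nu\zeta}{1+\zeta^2},\qquad M_0=\begin{pmatrix}-\sqrt2&1&0\\-1&0&-1\\0&1&\sqrt2\end{pmatrix}.
$$

The matrix $M_0$ is nilpotent of rank two, with kernel spanned by $(1,\sqrt2,-1)$. The sum in (T2) equals $2\sqrt2\,(3\zeta^2-1)\ne0$.

For (T3), Newton's identities let us use $\operatorname{tr}M$, $\operatorname{tr}M^2$ and $\operatorname{tr}M^3$ in place of the coefficients. At fixed $K$,

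$$
\frac1{l+1}\frac{\partial\operatorname{tr}M^{l+1}}{\partial\xi_j}=h'(\xi_j)\rho_j\,(M^l)_{jj}+\frac{\rho_j'}{\rho_j}\,(M^{l+1})_{jj},\qquad l=0,1,2 .
$$

Divide row $l$ by $\tilde\nu^{\,l}$ and column $j$ by $h'(\xi_j)\rho_j\ne0$. As $\nu\to0$, uniformly for $\zeta$ near $\zeta_0$, the rows tend to

$$
(1,1,1),\qquad(-\sqrt2,0,\sqrt2),\qquad(1,-2,1).
$$

These are orthogonal, so (T3) holds for small $\nu$. Since $\|K\|=h(\zeta)+O(\nu)$, the intermediate value theorem gives $\zeta$ near $\zeta_0$ with $\|K\|=\kappa$. Lemma 2 now settles the sandwich.

By (T3) and the implicit function theorem, every nearby symmetric $K$ also has a point satisfying (T1)–(T3). Adding a small $K_{13}=K_{31}$ and rescaling to restore the norm gives the triangle. ∎

## 5. Chaos in Couplers Made of Identical Kerr Media

In Theorem 2 the middle oscillator has a self-Kerr coefficient of opposite sign to the others. We now treat identical media with positive couplings, which is the setting of [2]:

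$$
E=\epsilon\begin{pmatrix}1&\eta&\theta\\\eta&1&\eta\\\theta&\eta&1\end{pmatrix},\qquad\epsilon>0 .
$$

**Theorem 3.** *Consider the uniform sandwich ($\theta=0$) with $0<\eta\le1$, or the uniform triangle ($\theta=\eta$) with $0<\eta\le\frac12$. For every damping rate*

$$
0<\gamma\le\tfrac13\,\eta\,(\epsilon F^2)^{1/3}, \tag{14}
$$

*the coupler is chaotic for a nonempty open set of pump frequencies.*

*Proof.* We construct a point satisfying (T1)–(T3). Put

$$
k=\epsilon F^2/\gamma^3\ge27/\eta^3,\qquad A_j=k\rho_j,\qquad d_j=M_{jj}=n_j+A_j .
$$

We take $\xi_1>0$ and $\xi_2,\xi_3<0$.

**Step 1: the outer oscillators.** Let $k'=(1-\theta)k\ge27$. For $j=1,3$ define

$$
r_j=n_j+(1-\theta)A_j=1+\xi_j^2+\frac{2k'\xi_j}{1+\xi_j^2}.
$$

On $|\xi_j|\le1/(2k')$ we have $dr_j/d\xi_j\ge1.98k'$ and $|d(\xi_j^2)/dr_j|<0.001$. We may therefore use coordinates $s_1,s_3$ given by

$$
r_1=1+s_1,\qquad r_3=1-s_3,\qquad 0<s_3\le s_1\le\tfrac12 .
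$$

Write $\partial_j=\partial/\partial s_j$, and let $\partial$ stand for either derivative. The quantities $\psi_j=(1-\theta)|A_j|$ equal $\psi_1=s_1-\xi_1^2$ and $\psi_3=s_3+\xi_3^2$. Hence

$$
0.99s_1\le\psi_1<s_1,\qquad s_3<\psi_3\le1.001s_3,\qquad \partial_j\ln\psi_j\ge0.99/s_j. \tag{15}
$$

Also,

$$
Y:=d_1+d_3=2+s_1-s_3+\tfrac{\theta}{1-\theta}(\psi_1-\psi_3)
$$

satisfies $1.99\le Y\le3$ and $|\partial Y|\le2.01$. For the sandwich, $|\partial Y|=1$.

**Step 2: the middle oscillator.** Put $Z=-A_2=2k\sqrt{n_2-1}/n_2$, which decreases for $n_2\ge2$. The condition $\operatorname{tr}M=0$ reads

$$
Z-n_2=Y. \tag{16}
$$

At $n_2=3$ the left side exceeds $22$, and for $n_2\geq3$ its derivative is below $-1$. So (16) has a unique solution $n_2>3$. It depends smoothly on $Y$, with $0<dZ/dY<1$. Moreover,

$$
4k^2=Z^2\Big(n_2+1+\frac1{n_2-1}\Big)\le Z^3,\qquad\text{so}\qquad\eta^2Z\ge54^{2/3}>14. \tag{17}
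$$

**Step 3: the remaining equations.** For the sandwich, define $r_2=\eta Z$ and $w_1=w_3=r_2$.

For the triangle, define $r_2=n_2+(1-\eta)A_2$ and $w_j=r_2-r_j$. In this case $M=\operatorname{diag}(r_j)+\eta\mathbf 1A^T$, where $\mathbf 1=(1,1,1)^T$, and (16) gives $r_2=\eta Z-Y$.

In both cases, expanding the determinant yields

$$
\chi(-r_j)=-\eta|A_j|\,w_j\,(s_1+s_3),\qquad j=1,3 .
$$

On the surface (16) we have

$$
\eta w_j>14(1-\theta),\qquad w_1\le w_3\le k,\qquad|\partial\ln w_j|<\tfrac17. \tag{18}
$$

For the sandwich this follows from (17) and $|\partial Z|<1$. For the triangle it follows from $w_j>14/\eta-4.5\ge23.5$ and $|\partial w_j|\le3.01$.

The polynomial $\chi(\sigma)-\sigma^3$ has degree at most two. It is determined, through an invertible linear map, by its $\sigma^2$ coefficient $\operatorname{tr}M$ and its values at the distinct points $-r_1,-r_3$. Those values are $r_j^3(1-e^{-G_j})$, where

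$$
G_j=\ln\frac{(1-\theta)\,r_j^3}{\eta\,w_j\,\psi_j\,(s_1+s_3)} .
$$

Equation (16) was solved nondegenerately. So nilpotency and (T3) both follow once we find a zero of $(G_1,G_3)$ with nonzero Jacobian in $(s_1,s_3)$.

**Step 4: existence of a zero.** Let

$$
H=G_1-G_3=\ln\frac{r_1^3\,\psi_3\,w_3}{r_3^3\,\psi_1\,w_1}.
$$

By (15) and (18),

$$
\partial_3H\ge3+0.99/s_3-\tfrac27>0. \tag{19}
$$

Also $H\to-\infty$ as $s_3\to0$, and $H>0$ at $s_3=s_1$. So $H=0$ defines a continuous curve $s_3(s_1)\in(0,s_1)$.

Along this curve, $G_1\to+\infty$ as $s_1\to0$. At $s_1=\frac12$,

$$
e^{G_1}\le\frac{(3/2)^3}{14\cdot0.99\cdot(1/2)^2}=\frac{13.5}{13.86}<1 .
$$

Hence $G_1=G_3=0$ at some point of the curve.

**Step 5: the Jacobian.** Since $3/(1+s_1)\le1/s_1$,

$$
\partial_1H\le\frac3{1+s_1}-\frac{0.99}{s_1}+\frac27\le0.03+\frac27<\frac13 .
$$

Furthermore,

$$
-\partial_1G_3=\frac1{s_1+s_3}+\partial_1\ln w_3\ge\frac67,
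$$

$$
-\partial_3G_3=\partial_3H+\frac1{s_1+s_3}+\partial_3\ln w_1\in(0,\,2\partial_3H).
$$

The last inclusion uses (19) and $s_1+s_3\ge2s_3$. Therefore

$$
\partial_1H\,\partial_3G_3-\partial_3H\,\partial_1G_3\ge\Big(\frac67-\frac23\Big)\partial_3H>0 .
$$

This proves (T3).

**Step 6: rank and quadratic coefficient.** In both arrangements, $Mz=0$ forces $z$ to be a multiple of $(1/r_1,1/r_2,1/r_3)$. So the nilpotent matrix $M$ has rank two, which is (T1).

In the sum (T2), the term $j=1$ is negative and the term $j=3$ is below $-0.99$. For $j=2$, use $\xi_2^2<Z$ and $r_2\ge\eta Z-3\ge\frac34\eta Z$:

$$
\frac{3\xi_2^2-1}{r_2^3}\le\frac{64\,\eta}{9(\eta^2Z)^2}<0.04 .
$$

The sum is negative, so (T2) holds and Lemma 2 applies. ∎

Table 1 evaluates (5) and (14) for the couplers of [2], where $\epsilon=0.01$ and $F=5$.

| Arrangement | Cross-Kerr coefficient | $\lVert E\rVert$ | Exact threshold $\gamma_c$ (rounded) | Chaos at suitable pump frequencies |
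|---|---|---|---|---|
| triangle | $0.001$ | $0.012$ | $0.580$ | $0<\gamma\le0.0209$ |
| sandwich | $0.001$ | $0.01+0.001\sqrt2$ | $0.570$ | $0<\gamma\le0.0209$ |
| sandwich | $0.01$ | $0.01(1+\sqrt2)$ | $0.732$ | $0<\gamma\le0.209$ |

*Table 1. Global stability thresholds and proved intervals of chaos.*

## 6. Comparative Analysis and Future Work

### 6.1. Comparison with two-oscillator systems

It is stated in [2] that three oscillators become chaotic at higher damping than two. Together with Theorem 2, the next result proves a precise version of that statement.

**Theorem 4.** *There is a constant $\kappa_2>\kappa_c$ such that every uniform two-oscillator coupler with $\kappa<\kappa_2$ has zero topological entropy on its global attractor, for all pump frequencies.*

*Proof.* Suppose not. By Theorem 1 there is then a sequence of systems with positive entropy, $\kappa\to\kappa_c$ and $\kappa\le1.6$. After passing to a subsequence, one of two cases holds.

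*Case 1: $(K,\Delta)$ converges.* By Theorem 1, the global attractor of the limit system is a point. Limits of solutions that stay in the unit polydisc for all time are again such solutions. So the attractors of the sequence shrink to that point.

By the pairing in (11), at most two eigenvalues at that point lie on the imaginary axis. The attractors therefore eventually lie in center manifolds of dimension at most two. There every recurrent orbit is stationary or periodic, by the Poincaré–Bendixson theorem. The entropy is zero, a contradiction.

*Case 2: $|\Delta_j|\to\infty$ for some $j$.* Apply (7) with $\xi=\Delta_j$, using $|w|\le|c|\sqrt m$ and $|u|\le\sqrt2\,\kappa$. On the attractor this gives

$$
|b_j|\le\frac{1+\sqrt2\,\kappa}{|\Delta_j|},
$$

which is eventually below $\frac15$.

In radial and angular components $(\alpha,\beta)$ of a perturbation, the symmetric part of the Jacobian is the quadratic form

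$$
-|\alpha|^2-|\beta|^2-2\beta^T\tilde K\alpha,\qquad \tilde K_{il}=|b_i|K_{il}|b_l| .
$$

Its eigenvalues are $-1\pm\sigma_1$ and $-1\pm\sigma_2$, where the singular values of $\tilde K$ satisfy $\sigma_1\le\kappa$ and $\sigma_2\le\kappa/5$. The two largest Lyapunov exponents of any ergodic measure therefore sum to at most $-2+1.92<0$.

An ergodic measure not supported on a steady state has a zero exponent, so it has no positive one. Ruelle's inequality [19] and the variational principle give zero entropy, again a contradiction. ∎

### 6.2. Comparison with the numerical spectra

The value $\gamma=0.5$, at which [2] finds several attractors, lies slightly below the exact thresholds $0.580$ and $0.570$. Beyond those thresholds, no pump frequencies or initial conditions can produce a second attractor in these couplers.

All the positive damping rates in the Lyapunov scans of [2] lie inside the intervals of Table 1. This includes $\gamma=0.005$, which is classed there as strong damping. For the triangle, our interval reaches about one hundred times the value $0.0002$ at which the scan was only near-critical. The two findings are compatible, because Theorem 3 tunes all three pump frequencies. It follows that the threshold seen in that scan depends on the chosen frequencies and initial conditions, and is not a limit of the device.

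### 6.3. Physical mechanisms

The number $g$ is the steepest slope of the Lorentzian resonance curve. By Lemma 1, no modulation of the detuning produces a larger mean-square intensity response. Feedback through the Kerr matrix therefore cannot sustain any motion while $g\kappa\le1$.

Near the threshold, each oscillator contributes at most one slow variable, as in the weakly connected cusp networks of Hoppensteadt and Izhikevich [20]. Oscillators on opposite slopes of their resonances respond with opposite signs, so a symmetric coupling can make the slow variables rotate. Chaos in a flow needs three variables, and hence three oscillators.

### 6.4. Limitations and future work

1. **Type of chaos.** We prove the existence of horseshoes. Shilnikov bifurcations are generically accompanied by strange attractors [14], but we do not establish attractors here or estimate the width of the chaotic frequency windows.
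2. **A fixed device.** The stability threshold (5) is exact for every device, whereas its sharpness for chaos holds over the class of three-oscillator couplers. For a fixed coupler as in Theorem 3, the supremum of chaotic damping rates lies between the bounds (14) and (5). Its value remains open, as does the optimal $\kappa_2$.
3. **Range of the model.** The results concern the classical equations (1). At very small damping, the detunings used in Theorem 3 become large, and the validity of the model would have to be checked for a given platform.

## 7. Conclusions

1. **Exact critical damping.** Any cross-Kerr network (1) is globally stable at all pump frequencies exactly when $\|K\|\le8/(3\sqrt3)$. In particular, a network that has a unique steady state at every tuning can never self-oscillate or be chaotic.
2. **Sharp onset of chaos.** Triangular and sandwich couplers can be chaotic at every larger value of $\|K\|$.
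3. **Chaos at finite damping.** The couplers of identical media in Theorem 3 are chaotic, at suitable pump frequencies, whenever $0<\gamma\le\frac13\eta(\epsilon F^2)^{1/3}$.
4. **Role of the third oscillator.** Among uniform couplers, three is the smallest number of oscillators for which chaos occurs arbitrarily close to the stability threshold.
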